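# Model selection for Hawkes processes without logarithmic loss; calibration of the penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the interaction function of a Hawkes process by penalized least squares. We prove an oracle inequality with no logarithmic loss for an arbitrary countable family of finite-dimensional models. The estimator uses no bound on the unknown parameters, and the interaction function may be unbounded or inhibitory. For the ordinary histogram estimator of a self-exciting process, we obtain the same inequality with an explicit data-driven penalty and up to $cT/\log T$ bins. We identify the minimal penalty and show that doubling it gives leading constant $1+\varepsilon$. The exact minimax rates follow for Hölder classes of every regularity in $(0,1]$ and for the Islands sets.

## 1. Introduction

Genes and motifs along a DNA strand, like earthquakes in time, may favor or avoid certain mutual distances. The Hawkes process $N$ describes this through its intensity
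$$
\lambda(t)=\nu+\int_{[t-A,t)}h(t-u)\,dN_u , \tag{1.1}
$$
where $h$ is supported in $(0,A]$. We wish to estimate $s=(\nu,h)$ from the observation of $N$ on $[-A,T]$.

Reynaud-Bouret and Schbath [17] introduced penalized least squares for this problem. They consider a family $\mathcal M$ of histogram models, written on a regular partition with at most $\sqrt T/\log^3T$ cells. Their Theorem 1 bounds the risk by a constant times
$$
\inf_{m\in\mathcal M}\Big[\|s-s_m\|^2+(|m|+1)\frac{\log^2T}{T}\Big]+\frac{\#\mathcal M}{T^Q}, \tag{1.2}
$$
for a fixed $Q>1$. This gives the minimax rate up to a logarithm for Hölder regularity in $(1/2,1]$. The function $h$ must be nonnegative, and both the penalty and a final clipping depend on bounds for $s$. In their simulations, the authors calibrate the penalty by the slope heuristics of Birgé and Massart [4], whose justification they regard as out of reach.

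Several other methods have been studied since. Hansen, Reynaud-Bouret and Rivoirard [10] obtained a Lasso with data-driven weights, again with a logarithmic loss. Such a loss also appears for penalized likelihood in discrete time [1]. Posterior contraction was established in $\mathbb L^1$ by Donnet, Rivoirard and Rousseau [8], for nonlinear processes by Sulem, Rivoirard and Rousseau [19], and in $\mathbb L^2$ by Duverger and Rousseau [9]. Davis and Kresin [7] treat weighted estimating equations in fixed dimension. To our knowledge, none of these works gives the exact adaptive rates or the minimal penalty.

The natural target is the Gaussian theorem of Birgé and Massart [3], in which a model of dimension $D_m$ and weight $\Delta_m$ costs $(D_m+\Delta_m)/T$, whatever the family. We prove this statement for Hawkes processes, and we also justify the slope heuristics.

Section 2 defines the estimators and Section 3 states the oracle inequalities. Section 4 deals with calibration and Section 5 with minimax rates. Section 6 derives the theorems from four technical results, which are proved in Section 7.

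## 2. Framework

The length $A$ is known and $T\ge\max(4A,3)$. We view $f=(\mu,g)$ as a function on $[0,A]$, equal to $\mu$ at $0$ and to $g$ on $(0,A]$. Let $\ell$ be Lebesgue measure plus a unit mass at $0$, and let $\mathbb L^2=L^2(\ell)$, with norm $\|\cdot\|$. Put
$$
n_t=N([t-A,t)),\qquad \Psi_f(t)=\mu+\int_{[t-A,t)}g(t-u)\,dN_u .
$$
Then
$$
|\Psi_f(t)|\le(1+n_t)\|f\|_\infty,\qquad \Psi_f(t)^2\le(1+n_t)\Psi_{f^2}(t). \tag{2.1}
$$
Fix $0<\rho<\eta$, $H>0$ and $0<P<1$. The class studied in [17] is
$$
\mathcal L=\Big\{s:\ \rho\le\nu\le\eta,\ 0\le h\le H,\ \int h\le P\Big\}.
$$
The process is stationary. None of our estimators depends on $\rho,\eta,H,P$.

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $A,\rho,\eta,H,P$ and on the fixed parameters $K,\varepsilon,\alpha$ of the statement at hand.

### 2.1. Projection estimators and strategies

A histogram model $m$ is a finite set of disjoint intervals $(a,b]\subset(0,A]$. The space $S_m$ is spanned by $\mathbf 1_{\{0\}}$ and the $\mathbf 1_I$, $I\in m$. The projection estimator $\hat s_m$ minimizes over $S_m$ the contrast
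$$
\gamma_T(f)=\frac1T\int_0^T\Psi_f^2\,dt-\frac2T\int_0^T\Psi_f\,dN .
$$
Given a penalty, $\hat m$ minimizes $\gamma_T(\hat s_m)+\operatorname{pen}(m)$ over $\mathcal M$. We set $\tilde s=\hat s_{\hat m}$ if $\|\hat s_{\hat m}\|\le T$, and $\tilde s=0$ otherwise.

A model is *written on* a partition $\Gamma$ if its intervals are unions of cells of $\Gamma$. Following [17], the *Regular* and *Nested* strategies use regular and dyadic regular partitions respectively. The *Irregular* strategy uses all partitions written on $\Gamma$, and the *Islands* strategy uses all subsets of $\Gamma$.

Our penalties are built from the distances between points. Let $Y(I)=\int_0^T\Psi_{\mathbf 1_I}\,dN$. For $I\subset(0,A]$, this counts the pairs of points $u<t$ with $t\in(0,T]$ and $t-u\in I$. With $0/0=0$, put
$$
\hat q_I=\frac{Y(I)}{N((0,T])\,\ell(I)},\qquad \hat d_m=\sum_{I\in m}\hat q_I,\qquad \hat\sigma^2=\hat q_{(0,A]} .
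$$
If $m$ is a regular partition, then $\hat d_m=\hat\sigma^2|m|$.

For $s\in\mathcal L$, let $\lambda_0=\mathbb E\lambda(0)$. The population versions of these quantities, and the prediction loss, are
$$
q_I=\frac{\mathbb E[\lambda(0)\Psi_{\mathbf 1_I}(0)]}{\lambda_0\,\ell(I)},\qquad d_m=\sum_{I\in m}q_I,\qquad G(f)=\mathbb E\Psi_f(0)^2 .
$$
The loss $G(f)$ is written $\|f\|_D^2$ in [17]. It is equivalent to $\|f\|^2$.

### 2.2. Self-inhibition

For signed $h$, the intensity is $\lambda=(\Psi_s)_+$. We consider the class
$$
\mathcal L^{\pm}=\Big\{s\in\mathbb L^2:\ \rho\le\nu\le\eta,\ h\ge-\nu,\ \int h_+\le P\Big\}\supset\mathcal L .
$$
The condition $h\ge-\nu$ cannot simply be dropped. If $h\le0$ everywhere and $h\le-\nu$ on an interval, then lowering $h$ on that interval does not change the intensity.

We use the stationary version given by thinning (see [5, 6]). Construct the stationary linear process $N^+$ with parameter $(\nu,h_+)$ from a planar Poisson process. It has gaps longer than $A$ arbitrarily far in the past. Thinning the same Poisson process with intensity $(\Psi_s)_+$, and restarting after each such gap, defines a stationary process $N\le N^+$.

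### 2.3. A weighted estimator for arbitrary models

Let $(S_m)_{m\in\mathcal M}$ be any countable family of subspaces of $\mathbb L^2$ with finite dimensions $D_m\ge1$. Let $s_m$ be the orthogonal projection of $s$ on $S_m$. Choose weights such that
$$
\sum_{m\in\mathcal M}e^{-\Delta_m}\le1 . \tag{2.2}
$$
Define $\Phi_f(t)=\Psi_f(t)_+/(1+n_t)$ and
$$
\gamma^w_T(f)=\frac1T\int_0^T(1+n_t)\Phi_f^2\,dt-\frac2T\int_0^T\Phi_f\,dN .
$$
Let $\mathcal B=\{1,2,4,\dots\}\cap[1,T]$. For $B\in\mathcal B$, let $\pi_B$ be the projection in $\mathbb L^2$ onto the closed convex set
$$
\mathcal K_B=\{(\mu,g):\ 0\le\mu\le B,\ -\mu\le g\le B\}.
$$
We use Borel versions that satisfy these bounds everywhere, so that $0\le\Phi_f\le B$ for $f\in\mathcal K_B$. Let $\mathcal T_{m,B}\subset S_m$ be the lattice $\sqrt{B/T}\,\mathbb Z^{D_m}$ in some orthonormal basis.

Call a point $u\in[A,T-A]$ of $N$ *isolated* if $N([u-2A,u+A])=1$, and let $\mathcal I$ be the number of isolated points. If $\mathcal I=0$, set $\breve s=0$. Otherwise put
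$$
\hat r=\frac{A\,\mathcal I}{(1+4A)T},\qquad \hat\imath=\Big\lceil\log\frac{512}{\hat r}\Big\rceil,\qquad
\operatorname{pen}(m,B)=\frac{64B}{T}\big(2\hat\imath D_m+\Delta_m+2\log B\big).
$$
Let $(\hat m,\hat B,\hat y)$ minimize
$$
\gamma_T^w(\pi_By)+\|y-\pi_By\|^2+\operatorname{pen}(m,B)
$$
over $m\in\mathcal M$, $B\in\mathcal B$ and $y\in\mathcal T_{m,B}$, and set $\breve s=\pi_{\hat B}\hat y$. The minimum exists because only finitely many triples lie below any given level.

## 3. Main results

**Theorem 1.** *For any family of models satisfying (2.2) and any $s\in\mathcal L^\pm$,*
$$
\mathbb E\|\breve s-s\|^2\le C_0\inf_{m\in\mathcal M,\,B\in\mathcal B}\Big[\|s-s_m\|^2+\|s-\pi_Bs\|^2+\frac{B(D_m+\Delta_m+\log B)}{T}\Big],
$$
*where $C_0$ depends only on $A,\rho,\eta,P$. In particular, if $h\le H$, then*
$$
\mathbb E\|\breve s-s\|^2\le C\inf_{m\in\mathcal M}\Big[\|s-s_m\|^2+\frac{D_m+\Delta_m}{T}\Big]. \tag{3.1}
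$$

For a finite family, take $\Delta_m=\log\#\mathcal M$, which is at most $Q\log T+\#\mathcal M/T^Q$. Then (3.1) improves on (1.2), with no condition on the number, the nature or the resolution of the models. Selecting a level $B$ together with the model is in the spirit of Birgé's treatment of densities with unknown supremum [2].

The estimator $\breve s$ is not designed for fast computation, and our bound on $C_0$ is exponential in $A\eta/(1-P)$. The next result concerns the estimator used in practice.

**Theorem 2.** *Let $K>1$. There exist $c,C>0$ such that the following holds for all $s\in\mathcal L$. Let the models be written on a regular partition $\Gamma$ with $|\Gamma|\le cT/\log T$, and assume (2.2). Put $\hat v=\max_{I\in\Gamma}\hat q_I$ and*
$$
\operatorname{pen}(m)=\frac KT\Big(\sqrt{\hat d_m}+\sqrt{2\hat v\Delta_m}\Big)^2. \tag{3.2}
$$
*Then*
$$
\mathbb E\|\tilde s-s\|^2\le C\inf_{m\in\mathcal M}\Big[\|s-s_m\|^2+\frac{|m|+1+\Delta_m}{T}\Big].
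$$
*The same bound holds if $\hat s_{\hat m}$ is clipped as in [17].*

The penalty (3.2) has the same form and the same constants as the Gaussian penalty of [3]. The noise variance is replaced by the histogram $\hat q$ of the distances between points.

## 4. Data-driven calibration

With few models per dimension, the weights can be dropped and the best constant can be found. Put
$$
b_m=\inf_{f\in S_m}G(f-s),\qquad R_m=b_m+d_m/T .
$$

**Theorem 3.** *Let $s\in\mathcal L$. Assume that each model is written on some regular partition with at most $J$ cells, and that $\#\{m:|m|=k\}\le(k+2)^\alpha$ for all $k$. Take $\operatorname{pen}(m)=K\hat d_m/T$.*

*(i) Let $K>1$ and $\varepsilon>0$. There exist $c,C>0$ such that, if $J\le cT/\log T$,*
$$
\mathbb E\,G(\tilde s-s)\le(1+\varepsilon)\max\Big(K-1,\frac1{K-1}\Big)\inf_{m\in\mathcal M}R_m+\frac CT .
$$
*This remains true with $R_m$ replaced by $\mathbb E\,G(\hat s_m-s)$.*

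*(ii) Assume that the models are regular partitions and that the finest one, $\bar m$, has $J$ cells. Let $T\to\infty$ with $J\to\infty$, $J=o(T/\log T)$ and $b_{\bar m}=o(J/T)$. Then*
$$
\gamma_T(\hat s_{\bar m})-\gamma_T(s)=-(1+o_{\mathbb P}(1))\,\hat\sigma^2J/T .
$$
*If $0\le K<1$, then $|\hat m|/J\to1$ in probability and $G(\tilde s-s)=(1+o_{\mathbb P}(1))\,\hat\sigma^2J/T$.*

For the Regular and Nested strategies, $\hat\sigma^2|m|/T$ is therefore the minimal penalty, and its double is asymptotically optimal up to the term $C/T$. This is the slope heuristics. No regression is needed to find the slope, because $\hat\sigma^2$ is an explicit statistic.

## 5. Minimax properties

### 5.1. Hölderian functions

For $a>0$, let $k=\lceil a\rceil-1$. Let $\mathcal H_{L,a}$ be the set of $s$ such that $h^{(k)}$ is $(a-k)$-Hölder with constant $L$.

Apply (3.1) to the piecewise polynomials of degree at most $j\ge0$ on the regular partition with $D\ge1$ cells, with weight $j+D$. For $j=k$, the squared bias is at most $AL^2(A/D)^{2a}$. Optimizing in $D$ gives, for all $a$ and $L$ simultaneously,
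$$
\sup_{s\in\mathcal H_{L,a}\cap\mathcal L}\mathbb E\|\breve s-s\|^2\le C_a\big(L^{2/(2a+1)}T^{-2a/(2a+1)}+T^{-1}\big).
$$
For $0<a\le1$, Proposition 3 of [17] bounds the minimax risk from below by $c_a\min(L^{2/(2a+1)}T^{-2a/(2a+1)},1)$. The minimax rate is thus exactly $T^{-2a/(2a+1)}$ on this whole range, and adaptation costs only a constant.

By Theorem 3(i), for $a\le1$ this rate is also reached by $\tilde s$ with the Regular strategy, $J=\lfloor T/\log^2T\rfloor$ and the penalty $2\hat\sigma^2|m|/T$.

### 5.2. Irregular and Islands sets

Let $\Gamma$ be regular with $J$ cells, where $J$ is arbitrary. Let $S^{\rm isl}_{\Gamma,D}$ and $S^{\rm irr}_{\Gamma,D}$ be the unions of the spaces $S_m$ with $|m|=D$ in the two strategies. In both, the weights $\Delta_m=|m|\log(eJ/|m|)+|m|+1$ satisfy (2.2).

Using either the true model or the empty model in (3.1), we get
$$
\sup_{s\in S^{\rm isl}_{\Gamma,D}\cap\mathcal L}\mathbb E\|\breve s-s\|^2\le C\Big[\min\Big(\frac{D\log(eJ/D)}T,\frac DJ\Big)+\frac1T\Big].
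$$
For $J\ge4D$ and $D$ larger than a constant, Proposition 4 of [17] gives the lower bound $c\min(D\log(J/D)/T,\,D/J)$ on both sets. The term $1/T$ is the cost of estimating $\nu$ when $h=0$. Our bound on the Islands set is therefore optimal throughout this range.

On $S^{\rm irr}_{\Gamma,D}$, (3.1) gives $CD\log(eJ/D)/T$, which matches the lower bound when $J\le T/\log T$. When $J\le cT/\log T$, the estimator of Theorem 2 attains this rate on both sets.

## 6. Technical results

### 6.1. A pathwise oracle inequality

Let $\omega(dt)=(1+n_t)\,dt/T$ on $[0,T]$, and let $\mathcal E(f)=\int(\Phi_f-\Phi_s)^2\,d\omega$.

**Proposition 1.** *Let $s\in\mathcal L^\pm$. Fix $m'$, $B'$ and $y'\in\mathcal T_{m',B'}$, and put $f'=\pi_{B'}y'$. There is a random variable $\xi\ge0$ with $\mathbb E\xi\le2+B'\log_2B'$ such that, on $\{\mathcal I\ge1\}$,*
$$
\frac{\hat r}4\|\breve s-s\|^2\le\frac32\mathcal E(f')+\|y'-f'\|^2+\operatorname{pen}(m',B')+\frac{64\,\xi}T .
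$$

**Proposition 2.** *There exist $r,C>0$, depending only on $A,\rho,\eta,P$, such that $\mathbb E\hat r\ge 2r$ and $\mathbb P(\hat r<r)\le CT^{-6}$ for all $s\in\mathcal L^\pm$.*

**Proof of Theorem 1.** Until the last paragraph, the constants do not depend on $H$. Fix $m$ and $B$, and let $y'$ be a point of $\mathcal T_{m,B}$ nearest to $s_m$. Then
$$
\|y'-s\|^2\le\|s-s_m\|^2+\frac{BD_m}{4T}.
$$
Since $\pi_B$ is a projection onto a convex set, both $\|f'-s\|$ and $\|y'-f'\|$ are at most $\|y'-s\|+\|s-\pi_Bs\|$. By (2.1) and $N\le N^+$,
$$
\mathbb E\,\mathcal E(f')\le\mathbb E\Psi_{(f'-s)^2}(0)\le\max\Big(1,\frac{\eta}{1-P}\Big)\|f'-s\|^2 .
$$
On $\{\hat r\ge r\}$ we have $\hat\imath\le C$, so Proposition 1 gives the announced bound on this event.

Every element of $\mathcal K_B$ has squared norm at most $(1+A)T^2$. Hence the loss never exceeds $C(T^2+\|s-\pi_Bs\|^2)$, and Proposition 2 takes care of the event $\{\hat r<r\}$.

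For (3.1), let $B$ be the first power of $2$ above $\max(1,\eta,H)$, so that $\pi_Bs=s$. If this $B$ exceeds $T$, then $T$ and the loss are bounded by constants and (3.1) is trivial. ∎

### 6.2. Control of the noise

From now on in this section, $s\in\mathcal L$. Define
$$
\nu_T(f)=\frac1T\int_0^T\Psi_f\,(dN-\lambda\,dt),\qquad G_T(f)=\frac1T\int_0^T\Psi_f^2\,dt,\qquad V(f)=\mathbb E[\lambda(0)\Psi_f(0)^2].
$$
We use the same letters for the associated bilinear forms. Then $\mathbb E\nu_T(f)^2=V(f)/T$ and
$$
\gamma_T(f)-\gamma_T(s)=G_T(f-s)-2\nu_T(f-s). \tag{6.1}
$$
Given a regular partition $\Gamma$, equip $S_\Gamma$ with the inner product $G$. Define the random vector $z\in S_\Gamma$ and the operator $W$ by
$$
G(z,f)=\nu_T(f),\qquad G(Wf,f')=V(f,f').
$$
Thus $z$ has covariance $W/T$. For $m$ written on $\Gamma$, let $\Pi_m$ be the $G$-orthogonal projection onto $S_m$. Put $v=\max_{I\in\Gamma}q_I$.

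**Proposition 3.** *There are a function $q$ with $\rho\le q\le C$, whose mean on each interval $I$ is $q_I$, and kernels $k_G,k_V$ bounded by $C$, such that*
$$
G(f,f')=\lambda_0\int ff'\,d\ell+\iint k_G\,f\otimes f'\,d\ell^2,\qquad
V(f,f')=\lambda_0\int qff'\,d\ell+\iint k_V\,f\otimes f'\,d\ell^2 . \tag{6.2}
$$
*Both $G(f)$ and $V(f)$ lie between $c\|f\|^2$ and $C\|f\|^2$. Moreover,*
$$
\|\Pi_ms\|_\infty\le C,\qquad |\operatorname{tr}(\Pi_mW)-d_m|\le C,
$$
*and for each $\varepsilon>0$, at most $C/\varepsilon^2$ eigenvalues of $W$ exceed $(1+\varepsilon)v$.*

The next result removes the logarithms. On a single likely event, the noise is sub-Gaussian in every direction of $S_\Gamma$, with almost its true variance.

**Proposition 4.** *Let $0<\varepsilon\le1/4$. There exist $c,\delta,C>0$ such that, if $J\le cT/\log T$, some event $\Omega$ with $\mathbb P(\Omega^c)\le CT^{-4}$ has the following properties for every regular $\Gamma$ with $|\Gamma|\le J$.*

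*(a) On $\Omega$, $|G_T(f)-G(f)|\le\varepsilon G(f)$ for all $f\in S_\Gamma+\mathbb Rs$.*

*(b) On $\Omega$, $|\hat q_I/q_I-1|\le\varepsilon$ for all $I\in\Gamma$, and $|\nu_T(f)|\le\|f\|_1$ for all $f\in S_\Gamma$.*

*(c) For all $f\in S_\Gamma$, and for all $f\in S_\Gamma+\mathbb Rs$ with $\|f\|_\infty\le\delta$,*
$$
\mathbb E\big[e^{T\nu_T(f)}\mathbf 1_\Omega\big]\le e^{(1+\varepsilon)TV(f)/2}. \tag{6.3}
$$

We record three consequences. First, averaging (b) over cells gives $|\hat d_m-d_m|\le\varepsilon d_m$ on $\Omega$.

Second, $\gamma_T(\hat s_m)\le0$ gives $G_T(\hat s_m)\le2G_T(\hat s_m,s)+2\nu_T(\hat s_m)$, so $\|\hat s_m\|\le C$ on $\Omega$. Hence $\tilde s=\hat s_{\hat m}$ on $\Omega$ once $T$ exceeds a constant, and for smaller $T$ our risk bounds are trivial. The event $\Omega^c$ contributes at most $CT^{-2}$ to the risk. It therefore suffices to bound $\mathbb E[G(\hat s_{\hat m}-s)\mathbf 1_\Omega]$. This also covers the clipped estimator, which is bounded and at least as close to $s$ as $\hat s_{\hat m}$.

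Third, for any linear map $L$ of $S_\Gamma$ and any $x>0$,
$$
\mathbb P\Big(\Omega\cap\Big\{TG(Lz)>(1+\varepsilon)\Big(\sqrt{\operatorname{tr}LWL^*}+\sqrt{2\|LWL^*\|_{\rm op}\,x}\Big)^2\Big\}\Big)\le e^{-x}. \tag{6.4}
$$
This is the argument of [12]. Let $\Sigma=(1+\varepsilon)LWL^*$ and let $\zeta$ be an independent standard Gaussian vector of $S_\Gamma$. Apply (6.3) to $f=\sqrt{2\beta/T}\,L^*\zeta$ and integrate in $\zeta$. For $0\le2\beta\|\Sigma\|_{\rm op}<1$, this gives
$$
\mathbb E\big[e^{\beta TG(Lz)}\mathbf 1_\Omega\big]\le\mathbb Ee^{\beta G(\Sigma\zeta,\zeta)}\le\exp\Big(\beta\operatorname{tr}\Sigma+\frac{\beta^2\operatorname{tr}\Sigma^2}{1-2\beta\|\Sigma\|_{\rm op}}\Big).
$$
Chernoff's bound then gives probability at most $e^{-x}$ at the threshold $\operatorname{tr}\Sigma+2\sqrt{x\operatorname{tr}\Sigma^2}+2x\|\Sigma\|_{\rm op}$, which is at most the threshold in (6.4).

**Proof of Theorem 2.** Choose $\varepsilon\le1/4$ with $(1+\varepsilon)^3\le K(1-\varepsilon)(1-3\varepsilon)$, and fix $m$. For $m'\in\mathcal M$, let $\Pi'_{m'}$ be the $G$-projection onto $S_{m'}+\mathbb Rs_m$. Let $\Pi$ be the projection onto the eigenspaces of $W$ with eigenvalue above $(1+\varepsilon)v$.

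By Proposition 3, $\mathbb E[TG(\Pi z)]=\operatorname{tr}(\Pi W)\le C$. For $L=\Pi'_{m'}(\mathrm{Id}-\Pi)$, the operator $LWL^*$ has trace at most $d_{m'}+C$ and norm at most $(1+\varepsilon)v$. Apply (6.4) with $x=\Delta_{m'}+u$, sum over $m'$ and integrate in $u>0$. We obtain a variable $\xi\ge0$ with $\mathbb E[\xi^2\mathbf 1_\Omega]\le C$ such that, on $\Omega$ and for all $m'$,
$$
\sqrt{TG(\Pi'_{m'}z)}\le(1+\varepsilon)\big(\sqrt{d_{m'}}+\sqrt{2v\Delta_{m'}}\big)+\xi .
$$
By (b) and the choice of $\varepsilon$, it follows that
$$
(1-3\varepsilon)^{-1}G(\Pi'_{m'}z)\le\operatorname{pen}(m')+C\xi^2/T .
$$
Write $\hat s=\hat s_{\hat m}$. On $\Omega$ we then have
$$
\begin{aligned}
2\nu_T(\hat s-s_m)&\le(1-3\varepsilon)G(\hat s-s_m)+(1-3\varepsilon)^{-1}G(\Pi'_{\hat m}z)\\
&\le(1-2\varepsilon)G(\hat s-s)+CG(s_m-s)+\operatorname{pen}(\hat m)+C\xi^2/T .
\end{aligned}
$$
On the other hand, the definition of $\hat m$, (6.1) and (a) give
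$$
(1-\varepsilon)G(\hat s-s)\le(1+\varepsilon)G(s_m-s)+2\nu_T(\hat s-s_m)+\operatorname{pen}(m)-\operatorname{pen}(\hat m).
$$
Hence $\varepsilon G(\hat s-s)\le CG(s_m-s)+\operatorname{pen}(m)+C\xi^2/T$. Since $\operatorname{pen}(m)\le C(|m|+\Delta_m)/T$ on $\Omega$, taking expectations concludes the proof. ∎

**Proof of Theorem 3.** We work on $\Omega$, for a small $\varepsilon$. Put $\chi_m^2=G(\Pi_mz)$, where $z$ is attached to a regular partition on which $m$ is written.

*Expansion of the contrast.* The function $f_m=\Pi_ms+\Pi_mz$ minimizes $G(f-s)-2\nu_T(f-s)$ over $S_m$, and $G(f_m-s)=b_m+\chi_m^2$. By (6.1), $\hat s_m$ minimizes the same expression with $G_T$ in place of $G$.

The normal equations give $G(\hat s_m-f_m,f)=(G-G_T)(\hat s_m-s,f)$ for $f\in S_m$. By (a), $G(\hat s_m-f_m)\le\varepsilon^2G(\hat s_m-s)$, so
$$
(1+\varepsilon)^{-2}(b_m+\chi_m^2)\le G(\hat s_m-s)\le(1-\varepsilon)^{-2}(b_m+\chi_m^2). \tag{6.5}
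$$
Evaluating each criterion at the minimizer of the other yields
$$
\big|\gamma_T(\hat s_m)-\gamma_T(s)-b_m+\chi_m^2+2\nu_T(\Pi_ms-s)\big|\le2\varepsilon(b_m+\chi_m^2). \tag{6.6}
$$

*Upper deviations.* Let
$$
\xi=\sum_{m\in\mathcal M}\Big[\big(T\chi_m^2-(1+3\varepsilon)d_m\big)_++T\big(2|\nu_T(\Pi_ms-s)|-\varepsilon R_m\big)_+\Big].
$$
By (6.4), $T\chi_m^2\le(1+2\varepsilon)d_m+C(1+x)$ on $\Omega$, except with probability $e^{-x}$. Since $d_m\ge\rho|m|$, the first term has expectation at most $Ce^{-c|m|}$ on $\Omega$.

Next, $\|\Pi_ms-s\|_\infty\le C$ and $V(\Pi_ms-s)\le Cb_m$. For a small constant $\beta$, (6.3) therefore gives
$$
\mathbb E\big[e^{\pm2\beta T\nu_T(\Pi_ms-s)}\mathbf 1_\Omega\big]\le e^{\beta\varepsilon Tb_m}.
$$
As $x_+\le e^{\beta x}/\beta$, the second term has expectation at most $2\beta^{-1}e^{-\beta\varepsilon d_m}$ on $\Omega$. The assumption on the number of models now gives $\mathbb E[\xi\mathbf 1_\Omega]\le C$.

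*Lower deviations.* Put $e_m=(d_m/T-\chi_m^2)_+$. Expanding on the cells,
$$
\chi_m^2\le CJ\Big(\frac1T\int_0^T(1+n_t)(dN+\lambda\,dt)\Big)^2 .
$$
By Lemma 1 below, $\mathbb E\chi_m^4\le CT^2$, and hence $\mathbb E[\chi_m^2\mathbf 1_{\Omega^c}]\le C/T$. We also have $T\,\mathbb E\chi_m^2=\operatorname{tr}(\Pi_mW)\ge d_m-C$. Since $e_m=d_m/T-\chi_m^2+(\chi_m^2-d_m/T)_+$,
$$
\mathbb E[e_m\mathbf 1_\Omega]\le3\varepsilon d_m/T+C/T. \tag{6.7}
$$

*Conclusion.* Let $\operatorname{crit}(m)=\gamma_T(\hat s_m)-\gamma_T(s)+K\hat d_m/T$. By (6.5), (6.6) and (b), there is a $\kappa$ depending only on $K$ such that, for all $m$,
$$
\Big|\operatorname{crit}(m)-b_m-(K-1)\frac{d_m}T-e_m\Big|+\big|G(\hat s_m-s)-R_m+e_m\big|\le\kappa\Big(\varepsilon R_m+\frac\xi T\Big). \tag{6.8}
$$
If $K>1$, the inequality $\operatorname{crit}(\hat m)\le\operatorname{crit}(m)$ implies
$$
\big(\min(1,K-1)-\kappa\varepsilon\big)R_{\hat m}\le\big(\max(1,K-1)+\kappa\varepsilon\big)R_m+e_m+2\kappa\xi/T .
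$$
Moreover, $G(\hat s_{\hat m}-s)\le(1+\kappa\varepsilon)R_{\hat m}+\kappa\xi/T$. Take expectations, use (6.7) and rename $\varepsilon$ to get the first claim of (i). The second follows because (6.7) and (6.8) give $\mathbb E\,G(\hat s_m-s)\ge(1-(\kappa+3)\varepsilon)R_m-C/T$.

In (ii), $\mathbb P(\Omega)\to1$ for every $\varepsilon$, and $d_{\bar m}=q_{(0,A]}J\to\infty$. Thus $\hat\sigma^2J/d_{\bar m}\to1$ in probability, and $e_{\bar m}=o_{\mathbb P}(J/T)$ by (6.7). The first claim is (6.8) with $K=0$.

If $K<1$, the inequality $\operatorname{crit}(\hat m)\le\operatorname{crit}(\bar m)$ gives
$$
(1-\kappa\varepsilon)b_{\hat m}+(1-K)\frac{d_{\bar m}-d_{\hat m}}T+e_{\hat m}\le(1+\kappa\varepsilon)b_{\bar m}+e_{\bar m}+2\kappa\,\frac{\varepsilon d_{\bar m}+\xi}T .
$$
Since $\varepsilon$ is arbitrary, the three nonnegative terms on the left are $o_{\mathbb P}(J/T)$. This proves $|\hat m|/J\to1$, and (6.8) gives the claim on the loss. ∎

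## 7. Proofs of the technical results

We use the standard exponential supermartingale. If $X$ is predictable and almost surely bounded on $[0,T]$, and $\phi(x)=e^x-1-x$, then
$$
\mathbb E\exp\Big(\int_0^TX\,(dN-\lambda\,dt)-\int_0^T\phi(X)\lambda\,dt\Big)\le1. \tag{7.1}
$$

### 7.1. Two lemmas on the linear process

Recall the cluster representation [11]. The points of generation $0$ form a Poisson process of rate $\nu$. Each point $u$ independently has children according to a Poisson process of intensity $h(\cdot-u)$.

Exponential moments are well known (see [16, 14]). The first lemma also bounds the product densities.

**Lemma 1.** *Let $s\in\mathcal L$. The mean measure of the $k$-tuples of distinct points of $N$ has density at most*
$$
c_k=\prod_{j=0}^{k-1}\frac{\eta+jH}{1-P}.
$$
*Consequently, $\mathbb Ee^{cN([0,2A])}\le C$.*

**Proof.** We argue by induction on $k$, with $c_0=1$. Let $\mu_{k,n}$ be the mean measure of those $k$-tuples whose generations sum to at most $n$. We show by induction on $n$ that its density is at most $c_k$, starting from $\mu_{k,-1}=0$.

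By symmetry, assume that $t_k$ is the last point, and replace the sum over $t_k$ by its compensator in the process marked by generations. Either $t_k$ has generation $0$, or its parent is one of $t_1,\dots,t_{k-1}$, or its parent is another point $u$. In the last case, $(t_1,\dots,t_{k-1},u)$ is counted by $\mu_{k,n-1}$. The density is therefore at most
$$
c_{k-1}\big(\eta+(k-1)H\big)+c_k\int h(t_k-u)\,du\le c_k .
$$
Let $n\to\infty$ to get the first claim. Finally, $\mathbb E(1+x)^{N([0,2A])}\le\sum_kc_k(2Ax)^k/k!$, which is finite if $2AHx<1-P$. ∎

**Lemma 2.** *Let $N$ be linear, with $\nu\le\eta$, $h\ge0$ and $\int h\le P$. For $0\le j\le T/A$, let $F_j$ be a $d\times d$ matrix depending only on the points of $N$ in $U_j=[(j-2)A,(j+2)A]$. If $\mathbb E\|F_j\|_{\rm op}^{24}\le b^{24}$ for all $j$, then for all $x>0$,*
$$
\mathbb P\Big(\Big\|\sum_j(F_j-\mathbb EF_j)\Big\|_{\rm op}>xT\Big)\le Cd\,(b/x)^{12}\,T^{-6},
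$$
*where $C$ depends only on $A,\eta,P$.*

**Proof.** Write $[X]=(\mathbb E\operatorname{tr}|X|^{12})^{1/12}$. Matrix martingale differences $X_k$ satisfy $[\sum_kX_k]^2\le11\sum_k[X_k]^2$ (see [18] and [13, Section 4]).

Group the clusters according to the interval $[kA,(k+1)A)$, $k\in\mathbb Z$, that contains their ancestor. The groups are independent. Let $F_j^{(k)}$ be $F_j$ computed after resampling group $k$.

Group $k$ cannot meet $U_j$ if $k>j+2$. Otherwise it can do so only through a point of generation at least $j-k-3$. Its expected number of points of generation at least $n$ is at most $\eta AP^n/(1-P)$. Hence $\mathbb P(F_j\ne F_j^{(k)})\le CP^{|j-k|}$, and Hölder's inequality gives
$$
[F_j-F_j^{(k)}]\le Cd^{1/12}\,b\,P^{|j-k|/24}.
$$
Reveal the groups in increasing order. The $k$th martingale difference of $\sum_jF_j$ is a conditional expectation of $\sum_j(F_j-F_j^{(k)})$. Therefore
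$$
\Big[\sum_j(F_j-\mathbb EF_j)\Big]^2\le Cd^{1/6}b^2\sum_{k\in\mathbb Z}\Big(\sum_jP^{|j-k|/24}\Big)^2\le Cd^{1/6}b^2\,T .
$$
Markov's inequality concludes the proof. ∎

### 7.2. Proof of Propositions 1 and 2

Configurations with a single point are used in [19] to pass from intensities to parameters. Here they give a lower bound that holds for all models at once.

**Proof of Proposition 1.** *Lower bound.* Let $f=(\mu,g)\in\mathcal K_B$ and let $u$ be isolated. Then $n_t=0$ on $(u-A,u]$ and $n_t=1$ on $(u,u+A]$. On these intervals $\Psi_f$ and $\Psi_s$ are nonnegative. Isolated points are more than $2A$ apart, so $\hat r\le1$ and
$$
\mathcal E(f)\ge\frac{\mathcal I}T\Big[A(\mu-\nu)^2+\frac12\int_0^A(\mu-\nu+g-h)^2\,dx\Big]\ge\hat r\|f-s\|^2. \tag{7.2}
$$
The last step uses $\|f-s\|^2\le(1+2A)(\mu-\nu)^2+2\int_0^A(\mu-\nu+g-h)^2dx$.

*Deviations.* Put $M(X)=T^{-1}\int_0^TX\,(dN-\lambda\,dt)$. Then $\gamma_T^w(f)=\mathcal E(f)-2M(\Phi_f)$, up to a term that does not depend on $f$. For predictable $X$ with $|X|\le b$, let
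$$
Z_b(X)=\frac T{32b}M(X)-\frac T{(32b)^2}\int X^2\Phi_s\,d\omega .
$$
Since $\phi(x)\le x^2$ on $[-1,1]$, (7.1) gives $\mathbb Ee^{Z_b(X)}\le1$. Hence $\mathbb E(Z_b(X)-x)_+\le e^{-x}$.

For $f\in\mathcal K_B$, write $\Phi_f-\Phi_{f'}=X_{f,B}+X'_B$, where
$$
X_{f,B}=\Phi_f-\min(\Phi_{f'},B),\qquad X'_B=-(\Phi_{f'}-B)_+ .
$$
Let $a=|\Phi_f-\Phi_s|$ and $a'=|\Phi_{f'}-\Phi_s|$. We have $|X_{f,B}|\le\min(B,a+a')$ and $\Phi_s\le B+a$. Thus
$$
X_{f,B}^2\,\Phi_s\le B(a+a')^2+B(a+a')a\le4B(a^2+a'^2).
$$
Similarly, $|X'_B|\le\min(B',a+a')$ and $\Phi_s\le B'+a'$ give $X_B'^2\,\Phi_s\le4B'(a^2+a'^2)$. It follows that
$$
2M(\Phi_f-\Phi_{f'})\le\frac{\mathcal E(f)+\mathcal E(f')}2+\frac{64}T\big[BZ_B(X_{f,B})+B'Z_{B'}(X'_B)\big]. \tag{7.3}
$$

*Summation.* For $y\in\mathcal T_{m,B}$ and integers $i\ge2$, put
$$
x_{m,B,y,i}=2iD_m+\Delta_m+2\log B+e^{-i}\,T\|y-s\|^2/B .
$$
For every real $\theta$,
$$
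\sum_{k\in\mathbb Z}\exp\big(-e^{-i}(k-\theta)^2\big)\le1+\sqrt{\pi e^i}\le e^i .
$$
Hence $\sum_y\exp(-e^{-i}T\|y-s\|^2/B)\le e^{iD_m}$, and (2.2) gives $\sum_{m,B,y,i}Be^{-x_{m,B,y,i}}\le2$. The variable
$$
\xi=\sum_{m,B,y,i}B\big(Z_B(X_{\pi_By,B})-x_{m,B,y,i}\big)_++B'\sum_{B<B'}Z_{B'}(X'_B)_+
$$
therefore satisfies $\mathbb E\xi\le2+B'\log_2B'$. Note that $X'_B=0$ when $B\ge B'$.

Combine the definition of $\breve s$ with (7.3), and take $i=\hat\imath$. The term $\operatorname{pen}(\hat m,\hat B)$ cancels, leaving
$$
\tfrac12\mathcal E(\breve s)+\|\hat y-\breve s\|^2\le\tfrac32\mathcal E(f')+\|y'-f'\|^2+\operatorname{pen}(m',B')+\frac{64\xi}T+64e^{-\hat\imath}\|\hat y-s\|^2 .
$$
By the choice of $\hat\imath$, the last term is at most $(\hat r/4)(\|\hat y-\breve s\|^2+\|\breve s-s\|^2)$. We conclude with (7.2). ∎

**Proof of Proposition 2.** At an isolated point of $N^+$, both intensities equal $\nu$. Such a point therefore belongs to $N$ and is isolated in $N$. So it suffices to treat the number $\mathcal I^+$ of isolated points of $N^+$.

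An ancestor has no child with probability at least $e^{-1}$. The number of clusters that meet a given interval of length $3A$ is Poisson, with mean at most $3A\eta/(1-P)$. Mecke's formula gives
$$
\mathbb E\mathcal I^+\ge(T-2A)\,\rho\,e^{-1-3A\eta/(1-P)}\ge cT .
$$
Apply Lemma 2 with $F_j\in\{0,1\}$ the number of isolated points of $N^+$ in $[jA,(j+1)A)$. ∎

### 7.3. Proof of Proposition 3

A decomposition similar to (6.2) is given for the Fisher information in [9].

We have $\lambda(0)\le\eta+Hn_0$. By Lemma 1, the mean measure of the $k$-tuples of distinct points of $[-A,0)$, weighted by $\lambda(0)$, has density at most $(\eta+kH)c_k+AHc_{k+1}$. For $k=1$, call $\lambda_0q(x)$ its value at $-x$, and put $q(0)=\nu$. Since $\lambda\ge\nu$, we have $\nu\le q\le C$.

Expand $\Psi_f(0)\Psi_{f'}(0)$ as a sum over points. The terms in which both factors use the same point give the first integrals in (6.2) over $(0,A]$. The remaining terms, and the correction at the atom $0$, have bounded kernels by Lemma 1 and the preceding bound. This proves (6.2) and the upper bounds on $G$ and $V$.

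The computation (7.2), without positive parts or weights, gives $G_T(f)\ge\hat r\|f\|^2$ for all $f$. Hence $G(f)\ge2r\|f\|^2$ by Proposition 2, and $V\ge\rho G$.

By (6.2), $\lambda_0\Pi_ms$ is the $\mathbb L^2$-projection on $S_m$ of the function
$$
\lambda_0s+\int k_G(x,\cdot)\,(s-\Pi_ms)(x)\,d\ell(x).
$$
This function is bounded by $C$, because $G(s-\Pi_ms)\le G(s)\le C$. The $\mathbb L^2$-projection takes averages, so $\|\Pi_ms\|_\infty\le C$.

In the basis $\mathbf 1_I/\sqrt{\ell(I)}$, $I\in m\cup\{\{0\}\}$, the matrices of $G$ and $V$ are
$$
\mathsf G=\lambda_0\mathrm{Id}+\mathsf K,\qquad \mathsf V=\lambda_0\mathsf Q+\mathsf K',
$$
where $\mathsf Q$ is diagonal with entries $\nu$ and $(q_I)_{I\in m}$. Put $\mathsf R=\mathsf K'-\mathsf K\mathsf Q$. The entries of $\mathsf K$, $\mathsf K'$ and $\mathsf R$ are bounded by $C\sqrt{\ell(I)\ell(I')}$, so their traces and Hilbert–Schmidt norms are bounded. Now
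$$
\mathsf G^{-1}\mathsf V=\mathsf Q+\lambda_0^{-1}\big(\mathsf R-\mathsf G^{-1}\mathsf K\mathsf R\big),
$$
and taking traces gives $|\operatorname{tr}(\Pi_mW)-d_m|\le C$.

Finally, take $m=\Gamma$. Since $\mathsf Q\le v\,\mathrm{Id}$,
$$
\mathsf G^{-1/2}\mathsf V\mathsf G^{-1/2}-v\,\mathrm{Id}\le\mathsf G^{-1/2}(\mathsf K'-v\mathsf K)\mathsf G^{-1/2}.
$$
The right-hand side has bounded Hilbert–Schmidt norm, so at most $C/\varepsilon^2$ of its eigenvalues exceed $\varepsilon v\ge\varepsilon\rho$. The min–max principle concludes the proof. ∎

### 7.4. Proof of Proposition 4

We take $c\le1$, so that $J\le T$, and we count $\{0\}$ among the cells.

*Step 1: time averages.* Let $\mathcal N_j=1+N([(j-1)A,(j+1)A))$. On $[jA,(j+1)A)$ we have $1+n_t\le\mathcal N_j$ and $\lambda\le C\mathcal N_j$. By (2.1), for every $f\in\mathbb L^2$ and every cell $I$,
$$
\int_{jA}^{(j+1)A}\Psi_f^2\,dt\le C\mathcal N_j^2\|f\|^2,\qquad \frac1{\ell(I)}\int_{jA}^{(j+1)A}\Psi_{\mathbf 1_I}\lambda\,dt\le C\mathcal N_j^2 . \tag{7.4}
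$$
These bounds do not depend on the resolution.

Put $V_T(f)=T^{-1}\int_0^T\Psi_f^2\lambda\,dt$. By Lemma 1, there is a constant $\delta_1>0$ such that $\mathcal N_j^4e^{\delta_1\mathcal N_j}$ has a bounded moment of order $24$. Let $\tau>0$ be a small constant, to be chosen below. Let $\Omega_0$ be the event on which, for all regular $\Gamma$ with $|\Gamma|\le J$:

- $|G_T-G|\le\varepsilon G$ and $|V_T-V|\le\varepsilon V/2$ on $S_\Gamma+\mathbb Rs$;
- for every cell $I$, the variable $(T\ell(I))^{-1}\int_0^T\Psi_{\mathbf 1_I}\lambda\,dt$ is within $\tau$ of its mean;
- $T^{-1}\sum_{0\le j\le T/A}\mathcal N_j^4e^{\delta_1\mathcal N_j}$ exceeds its mean by at most $1$.

This involves $O(T)$ quadratic forms in dimension $O(T)$ and $O(T^2)$ scalar variables. Write the forms as matrices in orthonormal bases. Then (7.4) and Lemma 2 give $\mathbb P(\Omega_0^c)\le CT^{-4}$.

*Step 2: small functions.* Let $f\in S_\Gamma+\mathbb Rs$ with $\|f\|_\infty\le\delta\le\delta_1$. We have $\phi(x)\le x^2/2+|x|^3e^{|x|}$. By (2.1) and (7.4), on $\Omega_0$,
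$$
\frac1T\int_0^T\phi(\Psi_f)\lambda\,dt\le\frac12V_T(f)+C\delta\|f\|^2\,\frac1T\sum_j\mathcal N_j^4e^{\delta_1\mathcal N_j}\le\frac{1+\varepsilon}2V(f),
$$
provided that $\delta\le1$ is a small enough constant. This choice does not depend on $\tau$. By (7.1), inequality (6.3) holds for such $f$, with $\Omega_0$ in place of $\Omega$.

*Step 3: cells.* As is usual for histograms (see [15, Chapter 7]), we restrict to an event on which the noise is small in every cell:
$$
\Omega=\Omega_0\cap\big\{|\nu_T(\mathbf 1_I)|\le\tau\ell(I)\text{ for all cells }I\text{ of all the partitions }\Gamma\big\}.
$$
Let $C_1\ge1$ be such that $V\le C_1\|\cdot\|^2$, and assume $\tau\le\delta$. Step 2 with $f=\pm\tau\mathbf 1_I/(2C_1)$ gives
$$
\mathbb P\big(\Omega_0\cap\{|\nu_T(\mathbf 1_I)|>\tau\ell(I)\}\big)\le2\exp\big(-\tau^2T\ell(I)/(4C_1)\big).
$$
This is at most $2T^{-6}$ when $J\le cT/\log T$ with $c$ small. Hence $\mathbb P(\Omega^c)\le CT^{-4}$.

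On $\Omega$, we have $|\nu_T(f)|\le\tau\|f\|_1$ for all $f\in S_\Gamma$. Moreover, $Y(I)/(T\ell(I))$ is within $2\tau$ of $\lambda_0q_I$, and $N((0,T])/T$ is within $2\tau$ of $\lambda_0$. This proves (a) and (b) for small $\tau$.

*Step 4: all functions.* Let $f\in S_\Gamma$, and let $C_2$ be such that $V\ge2\|\cdot\|_1^2/C_2$. If $\|f\|_1\ge C_2\tau$, then $\nu_T(f)\le\tau\|f\|_1\le V(f)/2$ on $\Omega$, and (6.3) is immediate.

Otherwise, write $f=f_1+f_2$ with $f_1=f\mathbf 1_{\{|f|\le\delta\}}$. Then $\|f_1\|_1\le C_2\tau$ and $\|f_2\|_1\le\|f_2\|^2/\delta$. The supports are disjoint, so (6.2) gives
$$
|V(f_1,f_2)|\le C\|f_1\|_1\|f_2\|_1\le C(\tau/\delta)\|f_2\|^2 .
$$
Here the constants do not depend on $\tau$. For $\tau/\delta$ small enough,
$$
V(f)-V(f_1)=V(f_2)+2V(f_1,f_2)\ge\Big(c-\frac{C\tau}\delta\Big)\|f_2\|^2\ge\frac{2\tau}\delta\|f_2\|^2\ge2\tau\|f_2\|_1 .
$$
Applying Step 2 to $f_1$, we obtain
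$$
\mathbb E\big[e^{T\nu_T(f)}\mathbf 1_\Omega\big]\le\exp\Big(T\tau\|f_2\|_1+\frac{1+\varepsilon}2TV(f_1)\Big)\le e^{(1+\varepsilon)TV(f)/2}.
$$
This proves (c). ∎

## 8. Conclusion

The oracle inequality of Gaussian model selection holds for Hawkes processes, for any family of models and with no prior bound on the parameters. For histograms, the penalty can be read from the distances between points, and the slope heuristics gives the optimal constant.

Two questions remain open. Our sharp calibration covers only bounded self-exciting processes, and it would be useful to extend it to self-inhibition. We have also determined the minimax rates but not the exact minimax constants.
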